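# A short proof of the $\mathfrak{sl}_2$-action on the uri Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann proved that the Lie algebra $\mathfrak B$ of swap invariant alternil bimoulds carries an $\mathfrak{sl}_2$-action by derivations. We give a short elementary proof, which also reproves the theorem of Bachmann and Kawamura that $\mathfrak B$ is closed under the uri bracket. We encode bimoulds in the path algebra of a quiver with two vertices, where swap is the reversal of paths. The bracket and the raising operator become commutators of explicit derivations, so it suffices to show that these derivations commute with reversal. For one of them this is visible from its formula. For the others it follows from a lowest-depth argument.

## 1. Introduction

### 1.1. The theorem

We use the conventions of [Ba]. A *bimould* is a family $M=(M_r)_{r\ge1}$ of rational functions $M(w_1\cdots w_r)$ over $\mathbb Q$ in the letters $w_i=\binom{X_i}{Y_i}$. The index $r$ is the *depth*. We extend $M$ linearly to combinations of words. It is *polynomial* if its components are polynomials and almost all are zero. Weight is depth plus degree. We write $Y_{i:j}=Y_i+\dots+Y_j$, and $M^u$ for $M$ with every $X_i$ replaced by $X_i-u$.

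A bimould is *alternal* if $M(\mathbf u\sqcup\!\sqcup\mathbf v)=0$ for all nonempty words $\mathbf u,\mathbf v$, where $\sqcup\!\sqcup$ is the shuffle product.

A polynomial bimould defines a linear form on words in letters $y_{k,m}$ ($k\ge1$, $m\ge0$), which sends $y_{k_1,m_1}\cdots y_{k_r,m_r}$ to the coefficient of $\prod_i X_i^{k_i-1}Y_i^{m_i}/m_i!$. The bimould is *alternil* if this form vanishes on all bi-stuffle products of nonempty words. The bi-stuffle is the quasi-shuffle product in which $y_{k,m}$ and $y_{l,n}$ merge to $y_{k+l,m+n}$. Put

$$(\operatorname{swap}M)(w_1\cdots w_r)=M\binom{Y_{1:r},\ Y_{1:r-1},\ \dots,\ Y_1}{X_r,\ X_{r-1}-X_r,\ \dots,\ X_1-X_2}.$$

Let $\mathfrak B$ be the space of alternil, swap invariant polynomial bimoulds $A$ with $A_1(-w_1)=A_1(w_1)$.

Next we recall Écalle's operations [Ec]. For a bimould $C$ and a word $\beta=w_i\cdots w_j$ with $i<j$, consider the formal combination of letters

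$$\gamma_C(\beta)=C^{X_j}(w_i\cdots w_{j-1})\binom{X_j}{Y_{i:j}}-C^{X_i}(w_{i+1}\cdots w_j)\binom{X_i}{Y_{i:j}}. \tag{1}$$

Set $\gamma_C=0$ on shorter words. Then

$$\operatorname{arit}(C)(M)(\mathbf w)=\sum_{\mathbf w=\mathbf w'\beta\mathbf w''}M\big(\mathbf w'\gamma_C(\beta)\mathbf w''\big),\qquad \operatorname{mu}(M,C)(\mathbf w)=\sum_{\mathbf w=\mathbf w'\mathbf w''}M(\mathbf w')C(\mathbf w''),$$

$$\operatorname{preari}(M,C)=\operatorname{arit}(C)(M)+\operatorname{mu}(M,C),\qquad \operatorname{ari}(M,C)=\operatorname{preari}(M,C)-\operatorname{preari}(C,M),$$

where bimoulds vanish on the empty word. The operator $S=\operatorname{ganit}_{\mathrm{poc}}$ is

$$(SM)(w_1\cdots w_r)=\sum M\binom{X_{i_1},\ \dots,\ X_{i_m}}{Y_{i_1:j_1},\dots,Y_{i_m:j_m}}\prod_{l=1}^m\ \prod_{i_l\le p<j_l}\frac1{X_p-X_{p+1}}, \tag{2}$$

summed over the partitions of $\{1,\dots,r\}$ into consecutive blocks $[i_l,j_l]$. It is unitriangular with respect to depth, hence invertible. Its inverse is $\operatorname{ganit}_{\mathrm{pic}}$, for which we need no formula. The uri bracket is

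$$\operatorname{uri}(A,B)=S^{-1}\operatorname{ari}(SA,SB).$$

Let $E$ be the bimould with $E_1=-\frac12(X_1+Y_1)$, $E_2=\frac14$ and no other components. In depth $r$ put

$$Q=\sum_{i=1}^rX_iY_i,\qquad \check W=\sum_{i=1}^r\big(1+X_i\partial_{X_i}+Y_i\partial_{Y_i}\big),\qquad \check D=\sum_{i=1}^r\partial_{X_i}\partial_{Y_i},$$

with $Q$ acting by multiplication. Finally, put

$$\check\delta A=S^{-1}QSA+\operatorname{uri}(A,E).$$

**Theorem 1** ([Ba, Theorem A], together with [BKa, Theorem A(ii)]). *The space $\mathfrak B$ is a weight-graded Lie algebra under $\operatorname{uri}$. The operators $\check\delta,\check W,\check D$ are derivations of $\mathfrak B$ of weights $2,0,-2$, and*

$$[\check W,\check\delta]=2\check\delta,\qquad[\check W,\check D]=-2\check D,\qquad[\check D,\check\delta]=\check W. \tag{3}$$

### 1.2. Earlier proofs

The uri bracket is due to Kühn and Schneps. The closure of $\mathfrak B$ and the existence of the weight-two derivation were conjectures, recorded in [BKS]. Bachmann and Kawamura [BKa] proved closure using the dimorphic transport isomorphisms of [Kaw]. Bachmann [Ba] then constructed the $\mathfrak{sl}_2$-action.

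The hard point is that $\check\delta A$ is swap invariant. Besides the closure theorem, the proof in [Ba] uses:

- Kawamura's theorem [Kaw] on Écalle's senary relation, for the flexion unit $1/X+1/Y$ and over a ring in which all nonzero linear forms are inverted;
- the swap equivariance of an operator of Bachmann and van Ittersum [BIM];
- a conjugation identity from [BKa], and two comparison computations with divided differences and contraction operators.

Bachmann and Burmester [BB] have since developed the theory at the level of groups. From swap identities for the guri product they construct a Hopf algebra and recover closure. They also show that $\mathfrak{sl}_2$ acts on this Hopf algebra by Hopf derivations, compatibly with the action of [BIM]. This is a dual form of Theorem 1. (This summary follows §§1–3 of [BB]. I have not compared my argument with its appendix.)

### 1.3. What is new

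The statement of Theorem 1 is not new. The proof is, and it has two ingredients.

1. **A path algebra model** (§§2–3). It gives pole-free formulas for $\operatorname{uri}$ and $\check\delta$ as commutators of derivations. Identities between derivations need only be checked on two generators. This replaces the comparison computations and the use of [BIM].
2. **A direct proof that the derivation attached to $A\in\mathfrak B$ commutes with reversal** (§4). This replaces the senary relation and dimorphic transport. It works with polynomials and needs no group law or auxiliary flexion unit.

None of the results listed in §1.2 is used. From mould theory we quote only the following two classical facts. Both are also used in [Ba], and neither involves swap.

- **(F1)** $\operatorname{ari}$ is a Lie bracket [Sc2, Proposition 2.2.2].
- **(F2)** A polynomial bimould $A$ is alternil if and only if $SA$ is alternal ([Ko, Theorem 3.24]; for bimoulds, [Bu1, Proposition 5.9]).

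Several ideas are borrowed. Homogeneous coordinates and the dihedral argument of §4 adapt the classical treatment of the linearized double shuffle equations ([Go], [Sc2, Lemma 2.5.5]). Here they are applied to an error term rather than to $A$. The coproduct in §4 comes from Burmester's balanced setup [Bu2]. For the double shuffle Lie algebra, Schneps [Sc1] related the senary relation to derivations that preserve a conjugacy class (see also [EF]), and this suggested the role of $\bar x$ and $\bar z$ below. The formal first half of §5 follows [Ba, Proposition 2.1].

We also need the following standard lemma (cf. [SS, Appendix A]).

**Lemma 2.** *If $C$ and $M$ are alternal, so are $\operatorname{arit}(C)(M)$ and $\operatorname{ari}(M,C)$.*

*Proof.* First, $\gamma_C(\beta_1\sqcup\!\sqcup\beta_2)=0$ for nonempty $\beta_1,\beta_2$. To see this, let $w_p$ be a letter of $\beta_1$, say. The letter with upper entry $X_p$ receives the coefficient $C^{X_p}(\beta'\sqcup\!\sqcup\beta_2)$ if $\beta_1=\beta'w_p$, and $-C^{X_p}(\beta''\sqcup\!\sqcup\beta_2)$ if $\beta_1=w_p\beta''$. These contributions vanish unless $\beta_1=w_p$, and then they cancel.

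Hence only blocks $\beta$ lying entirely in $\mathbf u$ or entirely in $\mathbf v$ contribute to $\operatorname{arit}(C)(M)(\mathbf u\sqcup\!\sqcup\mathbf v)$. A block with $\mathbf u=\mathbf u'\beta\mathbf u''$ contributes $M\big((\mathbf u'\gamma_C(\beta)\mathbf u'')\sqcup\!\sqcup\mathbf v\big)=0$, and likewise for $\mathbf v$. Finally, $\operatorname{mu}(M,C)(\mathbf u\sqcup\!\sqcup\mathbf v)=M(\mathbf u)C(\mathbf v)+M(\mathbf v)C(\mathbf u)$ is symmetric in $M$ and $C$. ∎

## 2. Bimoulds as paths

Consider the quiver with vertices $\mathsf Z$ and $\mathsf X$, a loop $z$ at $\mathsf Z$, a loop $x$ at $\mathsf X$, and arrows

$$a:\mathsf Z\to\mathsf X,\qquad b:\mathsf X\to\mathsf Z.$$

Let $\Lambda$ be its path algebra over $\mathbb Q$, with paths read from left to right. Write $\Lambda_{\mathsf{ZX}}$ for the span of the paths from $\mathsf Z$ to $\mathsf X$, and so on. The *depth* of a path is its number of $b$'s.

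A path is an alternating walk along $n\ge0$ arrows $a,b$, called its *shape*, with a power of a loop inserted at each of the $n+1$ vertices visited. Record these powers as a monomial in commuting variables $t_0,\dots,t_n$. For example, $z^2axbz^3$ is $t_0^2t_1t_2^3$ on the shape $ab$. An element of $\Lambda$ is then a finite family of polynomials indexed by shapes, and

$$(fg)(t_0,\dots,t_n)=\sum_{i=0}^nf(t_0,\dots,t_i)\,g(t_i,\dots,t_n).$$

The same product defines the algebra $\Lambda^{\rm rat}\supset\Lambda$ of all, possibly infinite, families of rational functions. We usually call the variables at $\mathsf Z$ and $\mathsf X$ by the names $Z_i$ and $X_i$, so that the arguments show the shape.

Let $F\in\Lambda^{\rm rat}_{\mathsf{ZX}}$, $G\in\Lambda^{\rm rat}_{\mathsf{XZ}}$ and $H=F+G$. *The derivation $a\mapsto F$, $b\mapsto G$* of $\Lambda^{\rm rat}$ sends $f$ to

$$\sum_{i<j,\ j-i\text{ odd}}f(t_0,\dots,t_i,t_j,\dots,t_n)\,H(t_i,\dots,t_j). \tag{4}$$

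It kills $x$, $z$ and the trivial paths. *The endomorphism $a\mapsto F$, $b\mapsto G$* fixes these elements and sends $f$ to

$$\sum_{\substack{0=i_0<\dots<i_m=n\\ i_l-i_{l-1}\text{ odd}}}f(t_{i_0},\dots,t_{i_m})\prod_{l=1}^mH(t_{i_{l-1}},\dots,t_{i_l}). \tag{5}$$

In both formulas $f$ jumps over some vertices, and each jump is weighted by $H$. The Leibniz rule and multiplicativity hold because a product is cut at a vertex that has not been jumped over.

From now on $Y_i=Z_i-Z_{i-1}$. We identify a bimould $M$ with an element of $\Lambda^{\rm rat}_{\mathsf{ZZ}}$, and attach to it two further elements:

$$\begin{aligned}
M(Z_0,X_1,Z_1,\dots,X_r,Z_r)&=M(w_1\cdots w_r),\\
\widehat M(Z_0,X_1,Z_1,\dots,X_r,Z_r,X_{r+1})&=M^{X_{r+1}}(w_1\cdots w_r),\\
\widetilde M(X_0,Z_0,X_1,Z_1,\dots,X_r,Z_r)&=M^{X_0}(w_1\cdots w_r).
\end{aligned}$$

The element $\widehat M$ determines $M$, and it lies in $\Lambda$ exactly when $M$ is polynomial.

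Let $\eta$ be the function $1/(X_0-X_1)$ of $(X_0,Z_0,X_1)$ on the shape $ba$. Then

$$[x,\eta]=ba.$$

Put $h=(1-\eta)^{-1}=\sum_{n\ge0}\eta^n$. We use four operators:

- $\alpha_C$, the derivation $a\mapsto\widehat C$, $b\mapsto-\widetilde C$, for a bimould $C$;
- $\kappa$, the derivation $a\mapsto-zax$, $b\mapsto xbz$;
- $S$, the endomorphism $a\mapsto a$, $b\mapsto hb$, which is unitriangular in depth and hence injective;
- $\tau$, the *reversal*, which is the anti-involution that fixes $a$ and $b$, exchanges the two vertices, and exchanges $x$ and $z$.

In variables, $(\tau f)(t_0,\dots,t_n)=f(t_n,\dots,t_0)$. Reversal preserves depth.

**Lemma 3.** *On bimoulds, $S$ is the operator (2) and $\alpha_C$ is $\operatorname{arit}(C)$. Moreover,*

$$\widehat{SM}=S\widehat M,\qquad \widehat{\operatorname{preari}(M,C)}=\alpha_C\widehat M,\qquad \widehat{QM}=\kappa\widehat M+z\widehat Mx,\qquad \widehat{\operatorname{swap}M}=\tau\widehat M.$$

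*Proof.* For $S$, the only nontrivial jumps in (5) go from some $X_i$ to some $Z_j$. Such a jump replaces $w_i\cdots w_j$ by $\binom{X_i}{Y_{i:j}}$ and has weight $\prod_{i\le p<j}(X_p-X_{p+1})^{-1}$. This is (2).

For $\alpha_C$, the jump from $Z_{i-1}$ to $X_j$ gives the first term of (1), and the jump from $X_i$ to $Z_j$ gives the second.

All these weights involve only differences of the $X_i$, so the same computations apply to $\widehat M$. In $\alpha_C\widehat M$ there are also the jumps from some $Z_i$ to the last vertex $X_{r+1}$, and these give $\operatorname{mu}(M,C)$.

The derivation $\kappa$ multiplies $\widehat M$ by

$$\sum_{i=1}^rX_iZ_i-\sum_{i=1}^{r+1}Z_{i-1}X_i=\sum_{i=1}^r(X_i-X_{r+1})Y_i-Z_0X_{r+1},$$

which gives the third formula.

Finally, $\widehat M(X_{r+1},Z_r,\dots,X_1,Z_0)$ is $M$ with upper row $Z_r-Z_0,\dots,Z_1-Z_0$ and lower row $X_r-X_{r+1},\dots,X_1-X_2$. This is $(\operatorname{swap}M)^{X_{r+1}}$. ∎

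## 3. Removing the poles

Put

$$\bar x=x-ba,\qquad \bar z=z-ab=\tau\bar x.$$

Let $A$ be a polynomial bimould and expand $A^u=\sum_{k\ge0}f_ku^k$. The $f_k$ are polynomial bimoulds, so they lie in $\Lambda_{\mathsf{ZZ}}$, and $\widehat A=\sum_kf_kax^k$. Set

$$K=\sum_{i,j\ge0}\bar x^{\,i}\,b\,f_{i+j+1}\,a\,x^j\ \in\Lambda_{\mathsf{XX}}.$$

Define derivations $\theta_A$ and $\kappa'$ of $\Lambda$, killing $x$ and $z$, by

$$\begin{aligned}
\theta_A(a)&=\widehat A,&\qquad\theta_A(b)&=-Kb-\sum_k\bar x^{\,k}bf_k,\\
\kappa'(a)&=-zax,&\qquad\kappa'(b)&=bzab+\bar xbz.
\end{aligned} \tag{6}$$

**Lemma 4.** *Let $C=SA$.*

1. *On $\Lambda$ we have $\alpha_CS=S\theta_A$ and $\kappa S=S\kappa'$.*
2. *$\theta_A(\bar x)=[\bar x,K]$.*
3. *$\theta_A(b)$ is unchanged when all the $X$-variables, or all the $Z$-variables, are translated by a common constant.*

*Proof.* Since $ba=[x,\eta]$, we have

$$S\bar x=x-hba=h\big((1-\eta)x-[x,\eta]\big)=hxh^{-1},\qquad\text{and hence}\qquad S(\bar x^{\,k}b)=hx^kb. \tag{7}$$

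Let $\partial$ be $\alpha_C$ or $\kappa$. Then

$$\partial h=h\,\partial(\eta)\,h,\qquad [x,\partial\eta]=\partial(ba).$$

The second equation determines $\partial\eta$, because in positive depth $[x,\cdot\,]$ is multiplication by the difference of the first and last variables.

Put $c_k=Sf_k$. By Lemma 3, $\widehat C=\sum c_kax^k$, and therefore $\widetilde C=\sum x^kbc_k$. Thus $\alpha_C(ba)=-\sum_k[x^k,bc_ka]$, while $\kappa(ba)=[x,bza]$. It follows that

$$\alpha_C\eta=-\sum_{i,j\ge0}x^ib\,c_{i+j+1}\,ax^j,\qquad \kappa\eta=bza.$$

By (7), $h\,\alpha_C(\eta)=-SK$. Therefore

$$\begin{aligned}
\alpha_C(hb)&=-(SK)\,hb-\sum_khx^kbc_k=S\theta_A(b),\\
\kappa(hb)&=hbza\,hb+hxbz=S\kappa'(b).
\end{aligned}$$

So the identities in (1) hold on $b$. They clearly hold on the other generators. Both sides of each satisfy $\varphi(fg)=\varphi(f)S(g)+S(f)\varphi(g)$, so they hold on $\Lambda$. This proves part 1.

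Part 2 follows from

$$S\theta_A(\bar x)=\alpha_C(hxh^{-1})=[h\,\alpha_C(\eta),\,hxh^{-1}]=S[\bar x,K].$$

For part 3, each translation fixes $a$, $hb$, $\widehat C$ and $\widetilde C$. By (4) and (5) it commutes with $\alpha_C$ and $S$, and hence with $\theta_A$. It also fixes $b$, so it fixes $\theta_A(b)$. ∎

**Corollary 5.** *Put $\nabla=\kappa'+\theta_E$. For polynomial bimoulds $A$ and $B$,*

$$\widehat{\operatorname{uri}(A,B)}=[\theta_B,\theta_A](a),\qquad \widehat{\check\delta A}=[\nabla,\theta_A](a). \tag{8}$$

*In particular, $\operatorname{uri}(A,B)$ and $\check\delta A$ are polynomial.*

*Proof.* By Lemmas 3 and 4,

$$S\,\widehat{\operatorname{uri}(A,B)}=\alpha_{SB}S\widehat A-\alpha_{SA}S\widehat B=S(\theta_B\widehat A-\theta_A\widehat B).$$

This gives the first formula. In the same way,

$$\widehat{S^{-1}QSA}=\kappa'\widehat A+z\widehat Ax=[\kappa',\theta_A](a).$$

Adding the first formula with $B=E$ gives the second. ∎

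We now compute $\nabla$. For $A=E$ we have

$$f_0=E=-\tfrac12(axb+abz-zab)+\tfrac14abab,\qquad f_1=\tfrac12ab,\qquad K=\tfrac12baba.$$

So $\theta_E(a)=Ea+\frac12abax$ and $\theta_E(b)=-bE-\frac12xbab$. Adding $\kappa'$ gives

$$\begin{aligned}
\nabla a&=-zax-\tfrac12(axba+abza)+\tfrac12(zaba+abax)+\tfrac14ababa,\\
\nabla b&=\phantom{-}xbz+\tfrac12(bzab+baxb)-\tfrac12(xbab+babz)-\tfrac14babab.
\end{aligned} \tag{9}$$

Reversal exchanges the two paths in each parenthesis and fixes the other paths. The derivations $\tau\nabla\tau$ and $\nabla$ therefore agree on generators, so **$\nabla$ commutes with $\tau$.**

## 4. The derivations $\theta_A$ commute with reversal

**Lemma 6.** *Let $n\ge3$ and $\varepsilon=\pm1$. Let $\nu(w_1\cdots w_n)$ be a function on the hyperplane $Y_{1:n}=0$ which is alternal there and satisfies $\nu(w_nw_1\cdots w_{n-1})=\varepsilon\,\nu(w_1\cdots w_n)$. Then $\nu=0$.*

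*Proof.* Let $\nu_i$ be the value of $\nu$ on the word obtained by inserting $w_1$ into $w_2\cdots w_n$ at position $i$. Alternality gives $\nu_1+\dots+\nu_n=0$.

Now shuffle $w_1$ with $w_3\cdots w_nw_2$, and rotate each resulting word so that it starts with $w_2$. The word ending in $w_2w_1$ needs two rotations, and the others need one. Hence

$$0=\varepsilon(\nu_2+\dots+\nu_n)+\nu_2=\nu_2-\varepsilon\nu_1.$$

So the transposition $(1\,2)$ and the $n$-cycle both act on $\nu$ by $\varepsilon$. They generate the symmetric group, so $\nu$ is symmetric or antisymmetric.

The relation $\nu(w_1w_2\sqcup\!\sqcup w_3\cdots w_n)=0$ now reads $\binom n2\nu=0$ in the first case. In the second it reads $\sum_{i<j}(-1)^{i+j-3}\,\nu=\lfloor n/2\rfloor\,\nu=0$. ∎

The algebra $\Lambda_{\mathsf{ZZ}}$ is free on $z$ and the depth-one elements $y_k=ax^{k-1}b$, $k\ge1$. Define two algebra homomorphisms $\Delta_0,\Delta_*:\Lambda_{\mathsf{ZZ}}\to\Lambda_{\mathsf{ZZ}}\otimes\Lambda_{\mathsf{ZZ}}$. For $\Delta_0$, all generators are primitive. For $\Delta_*$, the generator $z$ is primitive and

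$$\Delta_*y_k=y_k\otimes1+1\otimes y_k+\sum_{i=1}^{k-1}y_i\otimes y_{k-i}.$$

Thus $\Delta_0$ preserves the total depth, and $\Delta_*-\Delta_0$ raises it. Write $\Delta'f=\Delta f-f\otimes1-1\otimes f$ for either coproduct.

The depth-one bimould $y_{k,m}=X_1^{k-1}Y_1^m/m!$ equals $(-\operatorname{ad}z)^m(y_k)/m!$. By the Leibniz rule,

$$\Delta_0'\,y_{k,m}=0,\qquad \Delta_*'\,y_{k,m}=\sum_{k_1+k_2=k,\ m_1+m_2=m}y_{k_1,m_1}\otimes y_{k_2,m_2}.$$

So on polynomial bimoulds, $\Delta_0$ and $\Delta_*$ are dual to the shuffle and bi-stuffle products. In particular, for a polynomial bimould $M$:

- $M$ is alternil if and only if $\Delta_*'M=0$;
- for $p,q\geq1$, the part of $\Delta_0'M$ of bidepth $(p,q)$ is $M(w_1\cdots w_p\sqcup\!\sqcup w_{p+1}\cdots w_{p+q})$.

Here $w_1,\dots,w_p$ are the letters of the first tensor factor, and the remaining letters are those of the second.

**Proposition 7.** *If $A\in\mathfrak B$, then $\theta_A$ commutes with $\tau$.*

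*Proof.* Write $\theta=\theta_A$ and $\theta'=\tau\theta\tau$. Both derivations kill $x$ and $z$. They agree on $a$, because $A$ is swap invariant. We must show that

$$N=\theta(b)-\theta'(b)=\theta(b)-\tau\theta(b)$$

vanishes. Note that $\tau N=-N$. By Lemma 4(3), $N$ depends on the $Z$-variables only through their differences.

Suppose $N\ne0$, and let $N_n(X_1,Z_1,\dots,X_n,Z_n)$ be its nonzero component of lowest depth $n$. Then $\nu=aN_n$ is a polynomial bimould of depth $n$, with

$$\nu(w_1\cdots w_n)=N_n(X_1,Z_1,\dots,X_n,Z_n).$$

The hyperplane $Y_{1:n}=0$ is given by $Z_0=Z_n$. Since $N_n$ does not involve $Z_0$, the restriction of $\nu$ to this hyperplane is nonzero. We will contradict Lemma 6.

*Step 1: $n\ge3$.* By (6), $\theta(b)$ has no terms of depth less than two, and its depth-two part is $-A_1\binom{X_2-X_1}{Z_2-Z_1}$. The reversal of this is $-A_1\binom{Z_1-Z_2}{X_1-X_2}$. The two agree because $A_1$ is swap invariant and even.

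*Step 2: $\nu$ is alternal on the hyperplane.* Put $L=\tau K\in\Lambda_{\mathsf{ZZ}}$. Reversing Lemma 4(2) gives $\theta'(\bar z)=[L,\bar z]$. Also $\theta'(\bar z)-\theta(\bar z)=aN$ and $\theta(\bar z)=-\theta(ab)$. Hence

$$aN=\theta(ab)+[L,\bar z]. \tag{10}$$

The bimould $ab=y_1$ is alternil. By Lemmas 3 and 4,

$$S\theta(ab)=\operatorname{arit}(SA)\big(S(ab)\big).$$

So the polynomial bimould $\theta(ab)$ is alternil, by (F2) and Lemma 2. Moreover, $\bar z=z-y_1$ is primitive for $\Delta_*$. Applying $\Delta_*'$ to (10) gives

$$\Delta_*'(aN)=[\Delta_*'L,\ \Delta_*z-\Delta_*y_1]. \tag{11}$$

Let $R_m$ be the part of $\Delta_*'L$ of total depth $m$. Then $R_0=0$, since all terms of $L$ have positive depth. Each bidepth component of $\Lambda_{\mathsf{ZZ}}\otimes\Lambda_{\mathsf{ZZ}}$ is a space of polynomials, on which $[\,\cdot\,,\Delta_*z]$ is multiplication by the sum of all the $Y$-variables. For $m\ge1$, the depth-$m$ part of the right side of (11) is therefore

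$$Y_{1:m}\,R_m-[R_{m-1},\Delta_*y_1].$$

The left side vanishes in depths below $n$, so by induction $R_m=0$ for $m<n$. In depth $n$, equation (11) now reads

$$\Delta_0'\nu=Y_{1:n}\,R_n.$$

Thus all shuffle sums of $\nu$ vanish on $Y_{1:n}=0$.

*Step 3: cyclic symmetry.* We work on the hyperplane, so $Z_0=Z_n$. The antipode identity

$$\sum_{i=0}^n(-1)^i\,(w_i\cdots w_1)\sqcup\!\sqcup(w_{i+1}\cdots w_n)=0$$

and Step 2 give $\nu(w_1\cdots w_n)=(-1)^{n-1}\nu(w_n\cdots w_1)$. The word $w_n\cdots w_1$ has coordinates $X_i'=X_{n+1-i}$ and $Z_i'=-Z_{n-i}$. Using this and then $\tau N=-N$, we get

$$\begin{aligned}
N_n(X_1,Z_1,\dots,X_n,Z_n)&=(-1)^{n-1}N_n(X_n,-Z_{n-1},\dots,X_2,-Z_1,X_1,-Z_n)\\
&=(-1)^nN_n(-Z_n,X_1,-Z_1,X_2,\dots,-Z_{n-1},X_n).
\end{aligned}$$

This is an identity in $2n$ independent variables. Applying it twice gives

$$N_n(X_1,Z_1,\dots,X_n,Z_n)=N_n(-X_n,-Z_n,-X_1,-Z_1,\dots,-X_{n-1},-Z_{n-1}).$$

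In other words, $\nu(w_1,\dots,w_n)=\nu(-w_n,-w_1,\dots,-w_{n-1})$ on the hyperplane.

Split $\nu$ into its parts of even and odd degree. They satisfy the hypotheses of Lemma 6 with $\varepsilon=1$ and $\varepsilon=-1$, respectively. Hence $\nu$ vanishes on the hyperplane, a contradiction. ∎

## 5. Proof of Theorem 1

**Derivations.** For a block $[i,j]$ and an index $p$ in it,

$$\sum_{l=i}^jX_lY_l=X_pY_{i:j}+\sum_{i\le l\le j,\ l\ne p}(X_l-X_p)Y_l. \tag{12}$$

So in each term of $\operatorname{preari}(M,C)$, the arguments of $M$ and $C$ together form $r$ new pairs of linear coordinates in which the quadratic form $\sum X_lY_l$ keeps its expression. The Laplacian $\check D$ of this form then keeps its expression too, and so does the Euler operator. Each of $Q,\check W,\check D$ is a sum over the $r$ pairs, and the two factors depend on disjoint sets of pairs. Hence all three operators are derivations of preari, and so of ari.

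The same argument applies to each term of (2), using (12) with $p=i$ in every block. The factor attached to a block $[i,j]$ is a function of the $j-i$ pairs $\binom{X_l-X_i}{Y_l}$, $i<l\le j$. It is homogeneous of degree $-(j-i)$ and free of the $Y_l$, so $\check W$ and $\check D$ kill it. Therefore $\check W$ and $\check D$ commute with $S$.

It follows that $\check W$, $\check D$ and $S^{-1}QS$ are derivations of uri on all bimoulds. By (F1), uri is a Lie bracket, so $\operatorname{uri}(\cdot,E)$ and $\check\delta$ are derivations as well.

**Relations.** Direct differentiation gives

$$[\check W,Q]=2Q,\qquad[\check W,\check D]=-2\check D,\qquad[\check D,Q]=\check W.$$

The same relations hold with $S^{-1}QS$ in place of $Q$. Since $\check WE=2E$ and $\check DE=0$, we also have

$$[\check W,\operatorname{uri}(\cdot,E)]=2\operatorname{uri}(\cdot,E),\qquad[\check D,\operatorname{uri}(\cdot,E)]=0.$$

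This proves (3). As $\check W$ is multiplication by the weight, the assertions about weights follow.

**Stability of $\mathfrak B$.** Let $A,B\in\mathfrak B$. We check the four defining conditions for $\operatorname{uri}(A,B)$, $\check\delta A$, $\check WA$ and $\check DA$.

*Polynomiality.* This is Corollary 5 for the first two, and it is clear for the others.

*Parity.* In depth one, $S$ is the identity and ari vanishes. Hence $\operatorname{uri}(A,B)_1=0$ and $(\check\delta A)_1=X_1Y_1A_1$. These are even, as are $(\check WA)_1$ and $(\check DA)_1$.

*Alternility.* The bimould $E=-\frac12y_2-\frac12[y_1,z]+\frac14y_1^2$ is alternil, since $\Delta_*'E=0$. The operators $Q,\check W,\check D$ commute with permutations of the letters, so they preserve alternality. The images of our four bimoulds under $S$ are

$$\operatorname{ari}(SA,SB),\qquad QSA+\operatorname{ari}(SA,SE),\qquad\check WSA,\qquad\check DSA.$$

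These are alternal by (F2) and Lemma 2. Now apply (F2) again.

*Swap invariance.* The substitution defining swap preserves $\sum X_iY_i$, by Abel summation. So swap commutes with $\check W$ and $\check D$. The derivations $\theta_A$ and $\theta_B$ commute with $\tau$ by Proposition 7, and $\nabla$ does so by (9). Since $\tau a=a$, the elements

$$\widehat{\operatorname{uri}(A,B)}=[\theta_B,\theta_A](a),\qquad\widehat{\check\delta A}=[\nabla,\theta_A](a)$$

are fixed by $\tau$. By Lemma 3, $\operatorname{uri}(A,B)$ and $\check\delta A$ are swap invariant. This completes the proof. ∎

**A check of conventions.** For $\xi_1=(1,0,\dots)$ we have $\theta_{\xi_1}(a)=aba$ and $\theta_{\xi_1}(b)=-bab$. Formulas (8) and (9) give $\check\delta\xi_1=(X_1Y_1,\ X_2-X_1-Y_2,\ 0,\dots)$. Formulas (6) and (8) then give

$$\operatorname{uri}(\xi_1,\check\delta\xi_1)_3=-X_1+2X_2-X_3+Y_2-Y_3,$$

in agreement with [Ba, §5].
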